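\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A fool of power 1 escapes in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Conway's angel problem, an angel jumps around a lattice while a devil
removes one point per round, hoping to leave the angel without a move. A fool
is an angel who must increase his last coordinate with every jump. In the plane
every fool can be trapped. In which dimensions, and with how much power, can a
fool escape?

The known results answer this in all cases but one, that of power $1$ in
dimension $3$. We prove that this fool escapes, and that he needs only six of
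his nine moves. Hence a fool escapes if and only if the dimension is at least
$3$, whatever his power.
\end{abstract}

\section{Introduction}

The angel problem is a game for two players, described by Berlekamp, Conway and
Guy~\cite{BCG} and popularized by Conway~\cite{Conway}. An \emph{angel of power
$p$} starts at the origin of $\Z^d$. In each round the devil \emph{eats} a point
of his choice, and then the angel jumps to an uneaten point at
$\ell_\infty$-distance at most $p$ from his current position. An eaten point
stays eaten. A play ends in one of two ways:
\begin{enumerate}
\item[(\emph{i})] In some round the angel has no move, and he is \emph{trapped}.
\item[(\emph{ii})] The angel keeps moving forever.
\end{enumerate}
We say that the angel \emph{escapes} if he has a strategy that guarantees the
second outcome.

A \emph{fool} is an angel who is required to strictly increase his last
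coordinate in every move. He can never turn back from a wall that he sees ahead
of him, and this makes a real difference: in the plane there are angels who
escape, but no such fools.

\bigskip

This paper concerns the fool of power $1$ in $\Z^3$. After $t$ rounds he stands
at a point $(v,t)$ with $v\in\Z^2$, so we may think of the last coordinate as
time and of $v$ as the position of a chess king, who is also allowed to stand
still. In this language, each move of the devil plants a \emph{time-bomb}, which
makes one square unavailable at one specified time.

\subsection{Previous results}

Berlekamp showed that the angel of power $1$ in $\Z^2$ can be trapped
(see~\cite{BCG}). Conway~\cite{Conway}, reporting on joint work with Blass,
showed that a fool of any power can be trapped in $\Z^2$, and that the same goes
for several less restricted angels.

The first escaping angels were found in $\Z^3$, by Kutz~\cite{Kutz} for power
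$13$ and by Bollob\'as and Leader~\cite{BL} for sufficiently large power.
Bollob\'as and Leader also considered the three-dimensional fool and the
time-bomb form of his game. The planar problem was then solved independently by
Bowditch~\cite{Bowditch}, G\'acs~\cite{Gacs}, Kloster~\cite{Kloster} and
M\'ath\'e~\cite{Mathe}; the last two proved that power $2$ suffices.
W\"astlund~\cite{Wastlund} found a still weaker planar angel who escapes, and
showed that the angel of power $1$ escapes in $\Z^3$, using only two layers of
the lattice. That angel is not a fool.

A fool in $\Z^d$ can imitate an angel of the same power in $\Z^{d-1}$, by
regarding a whole vertical line as eaten as soon as one of its points is. The
results above therefore show that a fool of power $p$ escapes when $d\ge3$ and
$p\ge2$, and also when $d\ge4$ and $p=1$. For $d=3$ and $p=1$ the imitation
produces the planar king, who loses. To our knowledge, this case has remained
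open.

\subsection{Our results}

Let
\[
M=\{\pm(1,0),\ \pm(0,1),\ \pm(1,-1)\},
\]
and let $\mathbb{T}$ be the graph on $\Z^2$ in which two points are adjacent if
their difference belongs to $M$. This is the triangular lattice. The
\emph{triangular fool} is the fool in $\Z^3$ whose only moves are the six
vectors $(m,1)$ with $m\in M$. The \emph{shadow} of his path is its projection
to the first two coordinates, which is a walk in $\mathbb{T}$.

\begin{thm}\label{thm:main}
The triangular fool escapes. He does so even if his shadow is required to be
self-avoiding and to stay in the half-plane $\{(x,y):y\le0\}$.
\end{thm}

Theorem~\ref{thm:main} completes the classification of fools.

\begin{cor}\label{cor:fools}
Let $d,p\ge1$. A fool of power $p$ escapes in $\Z^d$ if and only if $d\ge3$.
\end{cor}

It also shows that the planar king, who loses when squares are removed for good,
wins when they are removed for a single round.

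\begin{cor}\label{cor:bombs}
A king on $\Z^2$ can move forever against an opponent who plants one time-bomb
per round, for a square and a time of his choice.
\end{cor}

In particular, Theorem~\ref{thm:main} gives a new proof that the angel of power
$1$ escapes in $\Z^3$, with six of his $26$ moves. We do not know whether six is
the least number of moves with which a fool can escape in $\Z^3$.

\subsection{Related work}

Our proof uses two ideas from the solutions of the planar problem.
\begin{enumerate}
\item As in Kloster~\cite{Kloster}, we maintain an infinite path for the angel
to follow, and push it to one side whenever it is obstructed. The added length
is charged to the devil's moves.
\item As in M\'ath\'e~\cite{Mathe}, whose argument builds on one of Blass and
Conway~\cite{Conway}, we fix the devil's strategy and may then take back the
angel's moves. The device of starting along the boundary of a half-plane is also
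M\'ath\'e's.
\end{enumerate}
In those proofs an eaten square adds two edges to the path, and the angel keeps
up by covering two edges per round. Our fool covers only one. We push the path
across one triangle at a time, so that an obstruction adds at most one edge. The
price is that the same square may obstruct the path several times, and after
moves are taken back even the same eaten point may do so. The main new step,
Lemma~\ref{lem:repeats}, shows that each such repetition is paid for by an
earlier saving.

Berlekamp, Conway and Guy~\cite{BCG} expected that even a chess knight, with his
eight moves, escapes in the plane. Our argument does not decide this, since it
relies on the third coordinate to tell eaten points apart.

\bigskip

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and deduce
Corollaries~\ref{cor:fools} and~\ref{cor:bombs} in Section~\ref{sec:cor}.

We write $o=(0,0)$. The graph $\mathbb{T}$ is drawn in the plane with straight
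edges, so that all its faces are triangles and six of them meet at each vertex.
The \emph{length} of a walk is its number of edges.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Fixing the devil's strategy}

A strategy for the devil is a function $\sigma$ that assigns a point of $\Z^3$
to every finite walk in $\mathbb{T}$ starting at $o$. If the fool's shadow so
far is $(v_0,\dots,v_{t-1})$, then in round $t$ the devil eats
$\sigma(v_0,\dots,v_{t-1})$, and the fool then moves to a point $(v_t,t)$. Call
a walk $(v_0,\dots,v_n)$ with $v_0=o$ \emph{legal} for $\sigma$ if
\[
(v_t,t)\neq\sigma(v_0,\dots,v_s)\qquad\text{for all }0\le s<t\le n .
\]
Clearly, every prefix of a legal walk is legal.

\begin{prop}\label{prop:long}
For every $\sigma$, the half-plane $\{y\le0\}$ contains arbitrarily long
self-avoiding walks that are legal for $\sigma$.
\end{prop}

This implies Theorem~\ref{thm:main}. Indeed, consider the game with the two
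restrictions stated in the theorem. The fool can lose only after finitely many
rounds, so by the Gale--Stewart theorem~\cite{GS} one of the players has a
winning strategy. Let $\sigma$ be any strategy for the devil. The walks
described in Proposition~\ref{prop:long}, together with their prefixes, form an
infinite tree in which every node has at most six children. By K\H{o}nig's lemma
this tree has an infinite branch, which is a play against $\sigma$ in which the
fool moves forever. Thus $\sigma$ is not winning, and the fool has a winning
strategy.

For the rest of the section we fix $\sigma$, and we look for long legal walks by
a search with backtracking. The search proceeds in \emph{steps}, which should
not be confused with the rounds of the game.

\subsection{Definitions and simple claims}

\paragraph{Routes, trails and plans.}

A \emph{route} is a two-way infinite self-avoiding path $\Gamma$ in $\mathbb{T}$
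that differs from the $x$-axis in finitely many edges. We orient it from
$x=-\infty$ to $x=+\infty$. A route divides the plane into two open regions, and
we denote the one on its right by $R(\Gamma)$. For the $x$-axis itself, this
region is $\{y<0\}$.

We say that a triangle is \emph{in} $R(\Gamma)$ if its interior is. Each edge of
$\Gamma$ borders exactly one such triangle. For a vertex $b$ of $\Gamma$, the
triangles at $b$ that are in $R(\Gamma)$ form a fan between the two edges of
$\Gamma$ at $b$. Their number is the \emph{angle} $\theta(b)$, and
$1\le\theta(b)\le5$.

A \emph{state} of the search is a route $\Gamma$ that begins with the half-axis
$\{(x,0):x\le0\}$, together with a vertex $a$ of $\Gamma$ that is equal to $o$
or comes after it. The \emph{trail} is the part of $\Gamma$ from $o$ to $a$. The
\emph{plan} is the infinite list of the vertices of $\Gamma$ that come after
$a$. Initially $\Gamma$ is the $x$-axis and $a=o$.

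\paragraph{One step of the search.}

Let $W$ be the trail, let $b$ and $b^+$ be the first two vertices of the plan,
and let $abc$ be the triangle in $R(\Gamma)$ that borders the edge $ab$. Write
$Wb$ for the walk $W$ followed by $b$. There are three possibilities.
\begin{itemize}
\item If $\theta(b)\ge3$ and $Wb$ is legal, we replace $a$ by $b$, and the step
is over. Such a step is an \emph{advance}.
\item If $\theta(b)\ge3$ and $Wb$ is not legal, we call the step a \emph{miss at
$b$}, and set $z=b$.
\item If $\theta(b)\le2$, we set $z=b^+$.
\end{itemize}
In the last two cases we go on to change the route. Observe that $c$ is adjacent
to $z$, unless $\theta(b)=1$, in which case $c=b^+$ belongs to the plan. The
change depends on the location of $c$, as follows.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Location of $c$ & Name & Change\\
\hline\hline
Not on $\Gamma$ & \emph{Detour} & Replace the part of $\Gamma$ from $a$ to $z$ by the path $a,c,z$.\\
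\hline
On $\Gamma$, after $a$ & \emph{Shortcut} & Replace the part of $\Gamma$ from $a$ to $c$ by the edge $ac$.\\
\hline
On $\Gamma$, before $a$ & \emph{Retreat} & Replace the part of $\Gamma$ from $c$ to $z$ by the edge $cz$,\\
 & & and replace $a$ by $c$.\\
\hline
\end{tabular}
\end{center}

Thus every step is exactly one of an advance, a detour, a shortcut and a
retreat, and a step of one of the last three kinds may also be a miss. We refer
to shortcuts and retreats together as \emph{cuts}.

A retreat in which $c$ comes before $o$ does not lead to a state. We call it a
\emph{collapse}, and stop the search if it occurs. We shall see that it never
does. Until then, all statements refer to the steps up to and including a
possible collapse.

Note that an advance extends the trail by one vertex, a retreat other than a
collapse replaces it by a proper prefix, and detours and shortcuts leave it
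unchanged. Hence the trail is always legal.

\begin{claim}\label{clm:shrink}
A step that is not an advance replaces $\Gamma$ by a route $\Gamma'$ with
$R(\Gamma')\subset R(\Gamma)$, and the triangle $abc$ is not in $R(\Gamma')$.
\end{claim}

\begin{proof}
In each row of the table, a finite subpath $P$ of $\Gamma$ that contains the
edge $ab$ is replaced by a path $P'$ with the same ends. The edges of $P'$ are
not edges of $\Gamma$, and they are sides of triangles in $R(\Gamma)$. The only
possible inner vertex of $P'$ is $c$, in a detour, and then $c\notin\Gamma$. So
$P'$ lies in $R(\Gamma)$ apart from its ends, and $\Gamma'$ is a route. The arc
$P'$ splits $R(\Gamma)$ into two regions: one is $R(\Gamma')$, and the other is
enclosed by $P\cup P'$. The triangle $abc$ borders an edge of $P$, so it is in
the second.
\end{proof}

It follows that every route produced by the search, and so every trail, lies in
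the half-plane $\{y\le0\}$.

\begin{claim}\label{clm:stack}
Each step removes a finite, possibly empty, initial segment of the plan. A
detour then places at the front of the plan one vertex that has never been in it
before. The plan changes in no other way.
\end{claim}

\begin{proof}
All of this is immediate from the definitions, except that the vertex $c$ added
by a detour is new. That vertex lies in $R(\Gamma)$, and hence, by
Claim~\ref{clm:shrink}, strictly to the right of every earlier route. So it was
on none of them.
\end{proof}

In other words, the plan is a stack, and a vertex that has left it never
returns.

\begin{claim}\label{clm:three}
There are at most three misses at each vertex.
\end{claim}

\begin{proof}
By Claim~\ref{clm:shrink}, the number of triangles at $b$ that are in
$R(\Gamma)$ never increases, and it decreases with every miss at $b$. At the
beginning of a miss at $b$ this number is $\theta(b)\in\{3,4,5\}$.
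\end{proof}

\paragraph{Fresh and repeated misses.}

The \emph{witness} of a miss at $b$ is the point $(b,h+1)\in\Z^3$, where $h$ is
the length of the trail at the beginning of the step. A miss is \emph{repeated}
if an earlier miss had the same witness, and \emph{fresh} otherwise.

\paragraph{The potential.}

For all large $n$, the point $(n,0)$ lies on $\Gamma$ after $a$, and the number
\[
\phi=\bigl(\text{length of the part of $\Gamma$ from $a$ to $(n,0)$}\bigr)-n
\]
does not depend on $n$. We call $\phi$ the \emph{potential}. It is $0$ at the
beginning of the search, and it still makes sense immediately after a collapse.

\begin{claim}\label{clm:collapse}
Immediately after a collapse we have $\phi\ge2$.
\end{claim}

\begin{proof}
At that moment $a=(-k,0)$ for some $k\ge1$, and $o$ has just been removed from
the route. A walk in $\mathbb{T}$ from $(-k,0)$ to $(n,0)$ has length at least
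$n+k$. If equality holds, then each of its edges is $(1,0)$ or $(1,-1)$. As the
walk begins and ends at the same height, all of them are $(1,0)$, and the walk
passes through $o$. Therefore $\phi\ge k+1\ge2$.
\end{proof}

\subsection{Bounding the potential}

Consider the search after some number of steps. Let $A$ be the number of
advances so far, $C$ the number of cuts, $F$ the number of fresh misses, and $D$
the number of repeated misses. The next three lemmata together show that
$\phi\le1$.

\begin{lem}\label{lem:potential}
We have $\phi\le F+D-A-C$.
\end{lem}

\begin{proof}
An advance decreases $\phi$ by $1$. The other steps change it by the following
amounts.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & Detour & Shortcut & Retreat\\
\hline\hline
Miss ($z=b$) & $+1$ & $\le-1$ & $0$\\
\hline
No miss ($z=b^+$) & $0$ & $\le-1$ & $-1$\\
\hline
\end{tabular}
\end{center}
In every case, the change in $\phi$ is at most the change in $F+D-A-C$. Both
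quantities start at $0$.
\end{proof}

\begin{lem}\label{lem:fresh}
We have $F\le A+1$.
\end{lem}

\begin{proof}
Let $\mathcal{W}$ be the set of walks that have served as the trail so far. It
is closed under taking prefixes, and only an advance can add a walk to it, so
$|\mathcal{W}|\le A+1$.

At a miss the trail $W$ is legal while $Wb$ is not. The witness is therefore
$\sigma(W')$ for some prefix $W'$ of $W$, possibly $W$ itself. Thus all
witnesses belong to $\sigma(\mathcal{W})$, and the witnesses of fresh misses are
distinct.
\end{proof}

\begin{lem}\label{lem:repeats}
We have $D\le C$.
\end{lem}

\begin{proof}
Number the steps in order. If step $j$ is a repeated miss, let step $i$ be the
last miss before it with the same witness, and put
\[
I_j=\{i,i+1,\dots,j-1\}.
\]
The trail has the same length at the beginning of step $i$ as at the beginning
of step $j$. So the steps in $I_j$ change the length of the trail by a total of
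$0$.

We first show that any two of these intervals are nested or disjoint. Suppose
that they come from misses at the same vertex. By Claim~\ref{clm:three} this
vertex has exactly three misses, all with the same witness, and the two
intervals are consecutive and disjoint.

Suppose instead that $I_j=\{i,\dots,j-1\}$ and $I_{j'}=\{i',\dots,j'-1\}$ come
from different vertices $b$ and $b'$, and that they intersect. We may assume
that $i<i'<j$. The vertex $b$ is first in the plan at steps $i$ and $j$, so by
Claim~\ref{clm:stack} it is in the plan at all steps in between. At step $i'$
the vertex $b'$ is ahead of it. As $b$ is first again at step $j$, the vertex
$b'$ has left the plan by then, never to return. Hence $j'<j$ and
$I_{j'}\subsetneq I_j$.

Now let $O_j$ be what remains of $I_j$ after removing all the intervals properly
contained in it. The sets $O_j$ are pairwise disjoint, so it suffices to find a
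cut in each of them. They have two further properties.
\begin{enumerate}
\item The steps in $O_j$ change the length of the trail by a total of $0$. This
is because the maximal intervals removed from $I_j$ are disjoint, and each of
them contributes $0$.
\item The set $O_j$ contains $j-1$. This is because $j'<j$ for every removed
interval $I_{j'}$.
\end{enumerate}
Step $j-1$ is not a detour. A detour leaves a new vertex at the front of the
plan, whereas the front vertex at step $j$ was already in the plan at the
beginning of step $i\le j-1$. If step $j-1$ is a cut, we are done. Otherwise it
is an advance, which lengthens the trail. Some other step in $O_j$ must then
shorten the trail, and that step is a retreat.
\end{proof}

We can now show that the search produces the walks we need.

\begin{proof}[Proof of Proposition~\ref{prop:long}]
By Lemmata~\ref{lem:potential}, \ref{lem:fresh} and~\ref{lem:repeats}, after
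every step
\[
\phi\le(F-A)+(D-C)\le1 .
\]
By Claim~\ref{clm:collapse}, no step is a collapse, and so the search runs
forever. Every trail is legal, self-avoiding and contained in $\{y\le0\}$. It
remains to check that the lengths of the trails are unbounded.

Suppose that they are bounded. Then $a$ stays in a finite set of vertices. By
Claim~\ref{clm:shrink}, every step that is not an advance permanently removes
from $R(\Gamma)$ a triangle with a corner in that set. So there are only
finitely many such steps. All later steps are advances, and each of them
lengthens the trail, a contradiction.
\end{proof}

\section{Proof of Corollaries~\ref{cor:fools} and~\ref{cor:bombs}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:fools}]
Let $d\ge3$. The six moves of the triangular fool, placed in the last three
coordinates, have $\ell_\infty$-norm $1$ and increase the last coordinate. They
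are therefore available to a fool of any power $p\ge1$. He escapes by
Theorem~\ref{thm:main}, ignoring all points eaten outside
$\{0\}^{d-3}\times\Z^3$.

For $d=2$, Conway~\cite{Conway} proved that the devil can trap a fool of any
power. For $d=1$, the devil spends the first $p$ rounds eating
$p^2+1,\dots,p^2+p$. After these rounds the fool is at most at $p^2$. He cannot
jump over $p$ consecutive eaten points, and he must keep moving to the right, so
he is eventually trapped.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bombs}]
Identify a time-bomb for the square $v$ and the time $t$ with the eaten point
$(v,t)$. Every vector of $M$ is a king's move, so the king can follow the shadow
of an escaping triangular fool. He then never stands on a square at a time for
which a bomb was planted there.
\end{proof}

\end{document}
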